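# The Hölder exponent of Almgren's Q-valued functions is not 1/Q

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dirichlet-minimizing $Q$-valued functions are Hölder continuous, and on planar domains the optimal exponent is $1/Q$. We show that this fails in high dimensions, by constructing homogeneous minimizers of degree at most $C/Q^2$. We also prove that $Q$-valued $C^1$ harmonic functions on $\mathbb R^n$, whose gradients are special minimizers, are $C^{1,c(n)/Q}$. This is the sharp order in $Q$.

## 1. Introduction

Let $\mathcal A_Q(\mathbb R^k)$ be the space of unordered $Q$-tuples, with its metric $\mathcal G$. Let $\alpha(n,k,Q)$ be the supremum of the $\beta\le1$ such that every Dirichlet-minimizing map from a domain in $\mathbb R^n$ to $\mathcal A_Q(\mathbb R^k)$ is locally $C^{0,\beta}$.

**Known results.** Almgren [A] proved that $\alpha(n,k,Q)>0$. For $n=2$, minimizers are $C^{0,1/Q}$ [DS1, Theorem 3.9], and $z^{1/Q}$ shows that this is sharp. The minimizers given by complex varieties are $C^{0,1/Q}$ in every dimension. For $n\ge3$ the optimal exponent has remained unknown; see the introduction of [H].

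A parallel question arises for branched minimal submanifolds. A $Q$-valued $C^1$ function is *harmonic* if its sheets are harmonic wherever it splits locally into single-valued $C^1$ functions. Simon and Wickramasekera [SW] proved that two-valued $C^{1,\alpha}$ harmonic functions are $C^{1,1/2}$. Minter [M, §3.1] conjectured that their theory extends to all $Q$, with $C^{1,1/Q}$ regularity.

Stanbury [St] recently proved the branch-set part of this conjecture, by showing that the gradient is Dirichlet-minimizing; see also Luchese [L1, L2]. For $n,Q\ge3$ these works give an unspecified positive exponent, and [St] records the optimal value as open. The remaining regularity conjecture would follow from $\alpha(n,k,Q)\ge1/Q$. Our main result is that this inequality fails by a full power of $Q$.

**Theorem A.** *There is an absolute constant $C$ with the following property. For every sufficiently large $m$ and every $n\ge n(m)$, there is a nonzero, locally Dirichlet-minimizing map $\mathbb R^n\to\mathcal A_{24m}(\mathbb R^5)$ that is homogeneous of degree $\alpha\in(0,C/m^2]$. Consequently, with another absolute constant,*
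$$\alpha(n,k,Q)\le C/Q^{2}\qquad\text{for all }Q,\ k\ge5,\ n\ge n_0(Q).$$

For $C^1$ harmonic functions we prove the conjecture up to a dimensional factor.

**Theorem B.** *For each $n\ge3$ there is $c_n>0$ such that every $Q$-valued $C^1$ harmonic function on a domain in $\mathbb R^n$, with values in any $\mathbb R^k$, is locally $C^{1,c_n/Q}$.*

The function $\operatorname{Re}z^{1+1/Q}$ shows that the order $1/Q$ is sharp. We do not decide whether one can take $c_n=1$, and we do not estimate $n_0(Q)$.

**Method.** Section 2 shows that eigenmaps of the Ornstein–Uhlenbeck operator on branched covers of the plane lead to minimizers in high dimensions, however unstable they are in the plane. They must have embedded graph and be conformal at the branch points. This was suggested by Ilmanen's elliptic regularization [I] and Lawlor's criterion [La].

Sections 3–5 construct such an eigenmap $(u,v)$. The component $u$ winds slowly along a chain of about $m$ sheets, so its eigenvalue is $O(m^{-2})$. The component $v$ separates the sheets and balances the branch points. Conformality comes from maximizing the smaller of two eigenvalues, an idea from the theory of extremal metrics [N, FS]. Slit domains were used to build homogeneous two-valued harmonic functions, which are not minimizers, in [FrS].

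Theorem B combines the target stress tensor used by Luchese [L1, L2] with Serre's determinant inequality [Se] and the isoperimetric inequality.

We use the basic theory in [DS1], and in particular the following facts.

* **(F1)** A $W^{1,2}$ multivalued map agrees with a Lipschitz one outside a set of arbitrarily small measure, on which both have arbitrarily small $W^{1,2}$ norm.
* **(F2)** If $\delta$ is less than a quarter of the distance between any two distinct points of $P\in\mathcal A_Q$, there is a 1-Lipschitz retraction onto the closed $\delta$-ball about $P$ [DS1, Lemma 3.7].
* **(F3)** Stokes' theorem holds on graphs of Lipschitz multivalued maps [DS2].

## 2. From planar eigenmaps to minimizers

Write $r=|z|$ for $z\in\mathbb C$. For an integer $N\ge3$ put
$$\mathbb D_N=\{r<2\sqrt N\},\qquad \omega_N=\Big(\frac{1-r^2/4N}{1+r^2/4N}\Big)^{N-1},\qquad j_N=(1+r^2/4N)^{-2}.$$
For $N=\infty$ we use the limits $\mathbb D_\infty=\mathbb C$, $\omega_\infty=e^{-r^2/2}$ and $j_\infty=1$. We often drop the subscript. Set $L_N=(j\omega)^{-1}\operatorname{div}(\omega\nabla\,\cdot)$. For all $N\le\infty$,
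$$\tfrac14\le j\le1,\qquad \partial_r\log\omega\le-r/2. \tag{1}$$

The sphere $\mathbb S\subset\mathbb C\times\mathbb R^N$ of radius $\sqrt N$ is parametrized by
$$(z,\vartheta)\mapsto\frac{\big(z,\ \sqrt N(1-r^2/4N)\vartheta\big)}{1+r^2/4N},\qquad z\in\mathbb D_N,\ \vartheta\in S^{N-1}.$$
Its volume form is a constant multiple of $j\omega\,dz\,d\vartheta$, and $L_N$ is its Laplacian on functions of $z$. The edge $\partial\mathbb D_N$ corresponds to a circle of zero capacity. Thus integration by parts for functions of finite weighted $W^{1,2}$ norm produces no term at the edge. The same holds at infinity when $N=\infty$.

An *$N$-eigenmap* consists of:

* a $Q$-sheeted branched cover $z:\Sigma\to\mathbb D_N$ with finitely many branch points, all simple and lying over $\{r<1\}$;
* a map $U:\Sigma\to\mathbb R^k$ with $\int(|U|^2+|\nabla U|^2)\omega<\infty$ and $L_NU=-\lambda U$, where $0<\lambda<1/4$.

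At a branch point we use a coordinate $w$ with $z=z_0+w^2$. By elliptic regularity, $U$ is smooth in $w$. We write $\mathbf U$ for the associated $Q$-valued map on $\mathbb D_N$ or on $\mathbb S$.

**Proposition 1.** *Let $U_N$ be $N$-eigenmaps, for $N=\infty$ and for a sequence $N\to\infty$. Assume:*

* **(H1)** *The weighted $L^2$ norms are bounded. The covers and maps converge smoothly on compact sets to those for $N=\infty$, using the coordinate $w$ near branch points. Distinct branch values have distinct limits.*
* **(H2)** *At every branch point, $U_w\cdot U_w=0$ and $U_w\ne0$. Here the product is complex bilinear.*
* **(H3)** *The map $(z,U_\infty)$ is injective. Over $\{r\ge1\}$, the distances between the $Q$ values of $\mathbf U_N$ have a positive lower bound independent of $N$.*

*Define $\alpha\in(0,\lambda_N)$ by $\alpha(\alpha+N)=N\lambda_N$. Then for large $N$ the map $|x|^\alpha\mathbf U_N(\sqrt N x/|x|)$ is locally Dirichlet-minimizing on $\mathbb R^{N+2}$.*

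We first calibrate near a branch point. For a 2-form $\Theta$ on $\mathbb C\times\mathbb R^k$ and a map $y(z)$, let $[\Theta]$ be the density of the pull-back of $\Theta$ by $z\mapsto(z,y(z))$.

**Lemma 2.** *Let $a(z)>0$ be smooth. Let $Y(w)$ be a smooth solution of $\operatorname{div}(a(w^2)\nabla Y)=0$, with $Y_w\cdot Y_w=0$ and $Y_w\ne0$ at $w=0$. Then there is a smooth 1-form $\beta$ on a neighbourhood of $(0,Y(0))$ such that*
$$a|\nabla y|^2\ge[d\beta]$$
*for all maps $y$ with graph in that neighbourhood. Equality holds for $y=Y(\pm\sqrt z)$. The neighbourhood and the bounds on $\beta$ are uniform under small smooth changes of the data that preserve the hypotheses.*

*Proof.* The equation gives $\partial_{\bar w}(aY_w\cdot Y_w)=-2w\,a_z|Y_w|^2$. Choose a smooth $\psi$ with $\psi_{\bar w}=-2a_z|Y_w|^2$. Then $aY_w\cdot Y_w-w\psi$ is holomorphic and vanishes at $0$. Hence $Y_w\cdot Y_w=2w\mu(w)$ with $\mu$ smooth.

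Introduce coordinates $(w,\zeta)$, with $\zeta=(f,\eta)$, by
$$z=w^2+f,\qquad y=Y(w)+\eta,\qquad \eta\perp\operatorname{im}DY(0).$$
On a graph these are functions of $z$, and $f_z=1-2ww_z$, $f_{\bar z}=-2ww_{\bar z}$. Expanding $y_z\cdot y_{\bar z}$ gives $\frac14|\nabla y|^2=\mathcal J+\mathcal R$, where
$$\begin{aligned}
\mathcal J&=|Y_w|^2(|w_z|^2-|w_{\bar z}|^2)+2\operatorname{Re}(\mu w_{\bar z})+2\operatorname{Re}\big(Y_w\cdot(w_z\eta_{\bar z}-w_{\bar z}\eta_z)\big),\\
\mathcal R&=2|Y_w|^2|w_{\bar z}|^2+|\eta_z|^2-2\operatorname{Re}(\mu f_zw_{\bar z})+4\operatorname{Re}(w_{\bar z}\,Y_w\cdot\eta_z).
\end{aligned}$$
The three terms of $\mathcal J$ come from $dw\wedge d\bar w$, $dw\wedge dz$ and $dw\wedge d\eta$. So $4a\mathcal J=[\Theta]$ for a smooth 2-form $\Theta$. Since $|Y_w\cdot\eta_z|\le C|w||\eta_z|$, for small $w$ we have
$$4a\mathcal R\ge c(|w_{\bar z}|^2+|\nabla\eta|^2)-C|f_z|^2 .$$

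The expression $\mathcal R$ is quadratic in quantities that vanish on the graph $\{\zeta=0\}$ of $Y$. Away from $w=0$ this graph is critical for the energy, hence also for $\int\Theta$. Therefore the coefficients of $d\zeta\wedge dw\wedge d\bar w$ in $d\Theta$ vanish on $\{\zeta=0\}$, including at $w=0$ by continuity. The homotopy formula for $(w,\zeta)\mapsto(w,t\zeta)$ and the Poincaré lemma on the $w$-disc now give $\Theta=d\beta_0+\mathcal E$, with
$$|[\mathcal E]|\le C\big(|\zeta|^2|\nabla w|^2+|\zeta||\nabla w||\nabla\zeta|+|\zeta||\nabla\zeta|^2\big).$$

The exact form $\Theta_1=\frac i2df\wedge d\bar f$ has $[\Theta_1]=|f_z|^2-4|w|^2|w_{\bar z}|^2$. Take $K_1$ large and then the neighbourhood small. This gives
$$a|\nabla y|^2-[d\beta_0]+K_1[\Theta_1]\ge c(|w_{\bar z}|^2+|\nabla\zeta|^2)-C|\zeta|^2|\nabla w|^2 .$$
The exact form $\Theta_2=d(|\zeta|^2\operatorname{Re}w\;d\operatorname{Im}w)$ has
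$$[\Theta_2]=|\zeta|^2\big(\tfrac12|\nabla w|^2-2|w_{\bar z}|^2\big)+O(|w||\zeta||\nabla w||\nabla\zeta|).$$
Adding $K_2[\Theta_2]$ with $K_2$ large, and shrinking the neighbourhood again, makes the right side nonnegative. Take $d\beta=d\beta_0-K_1\Theta_1-K_2\Theta_2$. Equality holds on $\{\zeta=0\}$, and all choices are uniform. ∎

*Proof of Proposition 1.* All constants below are independent of $N$. For a Lipschitz map $V:\mathbb D_N\to\mathcal A_Q(\mathbb R^k)$ put
$$\mathcal W(V)=\int(|\nabla V|^2-\lambda j|V|^2)\omega,\qquad \gamma=\mathcal G(V,\mathbf U),\qquad d^2=\int\gamma^2j\omega .$$
A subscript on $\mathcal W$ restricts the domain of integration. The equation gives $\mathcal W(\mathbf U)=0$. The main estimate is
$$\mathcal W(V)\ge-C\sqrt N\,d^2. \tag{2}$$

*Step 1: near the branch values.* Near each branch value $z_0$ choose a positive solution of $L_Nh=-\lambda h$, with $h(z_0)=1$ and uniform bounds. On a small disc $B$ about $z_0$,
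$$\mathcal W_B(V)=\int_B\omega h^2|\nabla(V/h)|^2+\int_{\partial B}\omega h\,\partial_\nu h\,|V/h|^2. \tag{3}$$
Lemma 2 applies at each branch point, with $a=\omega h^2$ and $Y=U/h$.

By (H1) and (H3), we can make the following choices in order.

1. Choose $\delta$ so that (F2) applies at each $\mathbf U(z_0)$ and the neighbourhoods in Lemma 2 contain balls of radius $2\delta$.
2. Choose $\rho_0<\delta/2$ so that the discs $B_{2\rho_0}(z_0)$ are disjoint and $\mathcal G(\mathbf U/h,\mathbf U(z_0))<\delta/2$ on them.
3. Choose $\sigma>0$ so that $\sigma/h<\delta/2$ on these discs, and the sheets are more than $4\sigma$ apart outside the discs $B_{\rho_0}(z_0)$.

Outside the smaller discs, wherever $\gamma<2\sigma$, we can write $V=\sum_i[\![U_i+\varphi_i]\!]$ with $\sum|\varphi_i|^2=\gamma^2$.

Let $B=B_\rho(z_0)$ with $\rho\in[\rho_0,2\rho_0]$, and suppose $\gamma<\sigma$ on $\partial B$. We claim that
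$$\mathcal W_B(V)-\mathcal W_B(\mathbf U)\ge2\int_{\partial B}\omega\sum_i\varphi_i\cdot\partial_\nu U_i-C\int_{\partial B}(|\varphi|^2+|\varphi||\varphi'|), \tag{4}$$
where the prime is the tangential derivative.

Apply the retraction (F2) to $V/h$. This keeps the boundary values and does not increase (3). It also splits the map into one-valued and two-valued pieces. For the one-valued pieces, (4) follows from convexity of the energy.

For a two-valued piece, Lemma 2 and (F3) bound the energy below by the integral of $\beta$ over the boundary curve $(w^2,Y+\varphi/h)$. Expand this integral in $\varphi$. The constant term is the energy of $Y$, and the remainder after the linear term is bounded as in (4). The same lower bound holds for all small variations of $Y$ supported away from $w=0$, with equality at $Y$. So the linear term is the first variation of the energy. Adding the boundary term in (3) proves (4).

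*Step 2: away from the branch values.* The sphere $\mathbb S$ has Ricci curvature $1$. On a finite cover of its region $\{r\ge1\}$, the map $U$ extends smoothly across the circle of zero capacity. Bochner's formula gives $\Delta|\nabla U|^2\ge2(1-\lambda)|\nabla U|^2\ge0$ there. The maximum principle and (H1) imply that, outside the discs $B_{\rho_0}(z_0)$,
$$|\nabla U|\le C,\qquad |U|\le C\sqrt N .$$

Let $\Omega_\rho$ be the complement of the discs $B_\rho(z_0)$, and let $\Gamma_\rho$ be the union of their boundaries. Suppose $\gamma<\sigma$ on $\Gamma_\rho$. Take a cutoff $\chi$ equal to $1$ on $[0,\sigma]$ and to $0$ beyond $3\sigma/2$. From the integrand of $\mathcal W(V)-\mathcal W(\mathbf U)$ subtract
$$2\omega\sum_i\big(\nabla U_i\cdot\nabla(\chi(\gamma)\varphi_i)-\lambda j\,U_i\cdot\chi(\gamma)\varphi_i\big).$$
The integral of this expression over $\Omega_\rho$ is $-2\int_{\Gamma_\rho}\omega\sum\varphi_i\cdot\partial_\nu U_i$, which cancels the linear terms in (4).

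Where $\gamma<\sigma$, what remains is $(|\nabla\varphi|^2-\lambda j\gamma^2)\omega$. Where $\sigma\le\gamma<2\sigma$, it is at least $(|\nabla\varphi|^2-C|\nabla\varphi|-C\sqrt N)\omega$. Where $\gamma\ge2\sigma$, it is at least $-C(1+\sqrt N\gamma+\gamma^2)\omega$. The last two quantities are at least $-C\sqrt N\gamma^2\omega$.

Put
$$E(\rho)=\int_{\Omega_\rho\cap\{\gamma<\sigma\}}|\nabla\varphi|^2\omega,\qquad H(\rho)=\int_{\Gamma_\rho}\gamma^2 .$$
Let $\mathcal S$ be the set of $\rho\in[\rho_0,2\rho_0]$ with $\gamma<\sigma$ on $\Gamma_\rho$. We have shown that, for a.e. $\rho\in\mathcal S$,
$$\mathcal W(V)\ge E(\rho)-C\sqrt Nd^2-CH(\rho)-C\sqrt{H(\rho)|E'(\rho)|}. \tag{5}$$

*Step 3: proof of (2).* Since $\mathcal W(V)\ge-(C+d)^2$, we may assume that $d$ is below a small fixed constant. We may also assume $\mathcal W(V)<0$, so that $\int|\nabla V|^2\omega\le C$. The Sobolev inequality on circles then gives $\int_{\rho_0}^{2\rho_0}\max_{\Gamma_\rho}\gamma^2\,d\rho\le Cd$. Hence $|\mathcal S|\ge\rho_0/2$.

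Multiply (5) by $\ell(\rho)=|\mathcal S\cap[\rho_0,\rho]|$ and integrate over $\mathcal S$. We have
$$\int_{\mathcal S}\ell=\tfrac12|\mathcal S|^2,\qquad \int_{\rho_0}^{2\rho_0} H\le Cd^2,\qquad \int_{\rho_0}^{2\rho_0}\ell^2|E'|\le2\int_{\mathcal S}\ell E,$$
the last by integration by parts. Young's inequality absorbs the final term of (5), and (2) follows.

*Step 4: the radial direction.* Apply (2) for each $\vartheta\in S^{N-1}$, integrate, and rescale to the unit sphere $S^{N+1}$. Derivatives in $\vartheta$ only add energy. By (F1), every $V\in W^{1,2}(S^{N+1};\mathcal A_Q)$ satisfies
$$\|\nabla V\|^2-N\lambda\|V\|^2\ge-CN^{3/2}\|\mathcal G(V,\mathbf U)\|^2,$$
with norms in $L^2(S^{N+1})$.

Let $F\in W^{1,2}(B_1;\mathcal A_Q)$ have trace $\mathbf U$. Write $F(tx)=t^\alpha V_t(x)$ and $p=N+2\alpha$. Integration by parts in $t$ gives
$$\int_{B_1}|DF|^2=\alpha\|\mathbf U\|^2+\int_0^1t^{p-1}\big(\|t\partial_tV_t\|^2+\|\nabla V_t\|^2-N\lambda\|V_t\|^2\big)dt .$$
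There is no term at $t=0$, because $|F|/|x|\in L^2$. Since $V_1=\mathbf U$, Hardy's inequality gives
$$\int_0^1t^{p-1}\|t\partial_tV_t\|^2dt\ge\frac{p^2}4\int_0^1t^{p-1}\|\mathcal G(V_t,\mathbf U)\|^2dt .$$
For large $N$ we have $p^2/4>CN^{3/2}$. So the energy of $F$ is at least $\alpha\|\mathbf U\|^2$, with equality when $V_t\equiv\mathbf U$. By homogeneity, minimality holds in every ball. ∎

## 3. A family of branched covers

**The fundamental domain.** Let $0<a<b$. Remove the slit $e^{i\pi/6}[a,b]$ from the closed first quadrant, take the connected double cover, and complete it in its path metric. Call the result $\Pi=\Pi(a,b)$. It has a projection $z$ and a deck involution $\tau$. Its boundary consists of:

* a circle $T$ over the slit, containing four *tips*, two over each endpoint;
* two lifts $R_i\cup S_i$, $i=0,1$, of the boundary of the quadrant. Here $R_i$ lies over the real axis, $S_i$ lies over the imaginary axis, and they meet at a point $O_i$.

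Over $\{r>b\}$ there are two sheets $E_0,E_1$. Because of the monodromy around the slit, the straight sides of $E_i$ lie in $R_i$ and $S_{1-i}$.

**The group.** Let $m\ge3$. Let $G$ be the product of the dihedral group of order $2m$, acting on $\mathbb R^2$, and the tetrahedral reflection group of order $24$, acting on $\mathbb R^3$. We write points of $\mathbb R^5$ as $(u,v)$.

The simple reflections are $\mathsf r_0,\mathsf r_1$ for the first factor and $\mathsf s_0,\mathsf t,\mathsf s_1$ for the second. Their unit normals satisfy
$$e_{\mathsf r_0}\cdot e_{\mathsf r_1}=-\cos(\pi/m),\qquad e_{\mathsf s_i}\cdot e_{\mathsf t}=-\tfrac12,$$
and all other pairs are orthogonal. Let $\mathcal C=\{y:y\cdot e_{\mathsf x}\ge0\text{ for all }\mathsf x\}$ be the closed chamber. Choose coordinates so that its first factor is
$$\{|u_2|\le\varepsilon u_1\},\qquad\varepsilon=\tan(\pi/2m),$$
and so that $\mathsf r_1$ fixes the line $u_2=\varepsilon u_1$.

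We use two standard facts [Hu, Chapter 1]. If $y$ and $gy$ lie in $\mathcal C$, then $g$ is a product of simple reflections fixing $y$. If $g$ is a product of simple reflections other than $\mathsf x$, then $gy\cdot e_{\mathsf x}\ge0$ for all $y\in\mathcal C$.

The group also acts on $\mathbb C$, by
$$\mathsf r_i\cdot z=-z,\qquad \mathsf s_i\cdot z=-\bar z,\qquad \mathsf t\cdot z=e^{i\pi/3}\bar z .$$
The Coxeter relations hold, since $-1$ is central and $\mathsf s_i\mathsf t$ acts as a rotation by $2\pi/3$.

**The surface.** For $p\in\Pi$ define a subgroup $G_p$ as follows. It is $\langle\mathsf r_i,\mathsf s_i\rangle$ at $O_i$. It is $\langle\mathsf r_i\mathsf s_i\rangle$ on the rest of $R_i$, $\langle\mathsf s_i\rangle$ on the rest of $S_i$, $\langle\mathsf t\rangle$ on $T$, and trivial in the interior. On each boundary arc, the generator acts on $\mathbb C$ as the reflection in the line under that arc. Define
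$$\Sigma=(G\times\Pi)/\!\sim,\qquad (g,p)\sim(gh,p)\ \text{ for }h\in G_p,\qquad z[g,p]=g\cdot z(p).$$

Then $\Sigma$ is a branched cover of $\mathbb C$. It is connected, because the $G_p$ generate $G$. Its branch points are the images of the tips, and they are simple. There are $48m$ copies of $\Pi$, each covering a quadrant twice, so the degree is $Q=24m$. For finite $N$ we restrict everything to $\mathbb D_N$.

**Two eigenvalue problems.** For a map $U=(u,v)$ on $\Pi$ put $f_{\mathsf x}=U\cdot e_{\mathsf x}$. The formula $U[g,p]=gU(p)$ defines a map on $\Sigma$ exactly when
$$f_{\mathsf x}=0\text{ on }D_{\mathsf x},\qquad\text{where } D_{\mathsf r_i}=R_i,\quad D_{\mathsf s_i}=R_i\cup S_i,\quad D_{\mathsf t}=T. \tag{6}$$
These conditions do not couple $u$ with $v$. Let $\lambda_u(a,b)$ and $\lambda_v(a,b)$ be the infima of the Rayleigh quotient $\int_\Pi|\nabla\cdot|^2\omega\big/\int_\Pi|\cdot|^2j\omega$ over maps $u$ and $v$, respectively, that satisfy (6).

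Integration by parts along rays, using (1), gives
$$\int_\Pi(r^{-1}+r^2)f^2\omega\le C\int_\Pi(f^2+|\partial_rf|^2)\omega, \tag{7}$$
with $C$ independent of $a,b,N$. By (7) and Rellich's theorem, both infima are attained. They are positive, because no nonzero constant satisfies (6). Averaging test maps over $G$ shows that the minimizers solve their eigenvalue equations on all of $\Sigma$.

At a tip, use the coordinate $w=w_1+iw_2$ with $z=z_0\pm e^{i\pi/6}w^2$ and $T=\{w_2=0\}$. Write $\partial_1,\partial_2$ for the corresponding derivatives. Equivariance under $\mathsf t$ gives
$$\partial_1U\perp e_{\mathsf t},\qquad\partial_2U\parallel e_{\mathsf t}\qquad\text{on }T. \tag{8}$$

**Lemma 3.**

**(a)** *Both eigenvalues are simple. With suitable signs of the eigenfunctions, $f_{\mathsf x}>0$ on $\Pi\setminus D_{\mathsf x}$ for every $\mathsf x$. Moreover, $u_1$ and $f_{\mathsf t}$ are even under $\tau$, $u_2$ is odd, and $f_{\mathsf s_1}=f_{\mathsf s_0}\circ\tau$.*

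**(b)** *The eigenvalues are smooth in $(a,b)$. Give $u,v$ unit weighted $L^2$ norm. When the slit is lengthened at unit speed at an endpoint $z_0$,*
$$\dot\lambda_u=-\pi\omega(z_0)|\partial_1u|^2,\qquad \dot\lambda_v=\pi\omega(z_0)\big(|\partial_2v|^2-|\partial_1v|^2\big), \tag{9}$$
*where the right sides are evaluated at either tip over $z_0$.*

**(c)** *If $N\to\infty$ and $(a_N,b_N)\to(a,b)$ with $0<a<b$, then the eigenvalues converge, and the normalized eigenfunctions converge smoothly on compact subsets of $\Sigma$.*

*Proof.* (a) We treat $v$; the proof for $u$ is the same. Let $P$ be the nearest-point projection onto the chamber in $\mathbb R^3$. Then
$$y=Py-\sum c_{\mathsf x}e_{\mathsf x},\qquad c_{\mathsf x}\ge0,\qquad c_{\mathsf x}\,(Py\cdot e_{\mathsf x})=0 .$$
Distinct normals have nonpositive inner products, so $Py\cdot e_{\mathsf x}>0$ implies $y\cdot e_{\mathsf x}>0$. Thus $Pv$ and $v-Pv$ satisfy (6). Since $P$ is piecewise an orthogonal projection, both the energy and the squared norm split between $Pv$ and $v-Pv$. So if $v$ is a minimizer, $Pv$ is either zero or a minimizer. At least one of $Pv$ and $P(-v)$ is nonzero.

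Consider a chamber-valued minimizer. No $f_{\mathsf x}$ vanishes on an open set. Otherwise, by unique continuation and equivariance, $v$ would be orthogonal to the orbit of $e_{\mathsf x}$, which spans $\mathbb R^3$. If $p\notin D_{\mathsf x}$, the elements of $G_p$ are products of simple reflections other than $\mathsf x$. Hence $f_{\mathsf x}\ge0$ on a neighbourhood of $p$ in $\Sigma$, and the strong maximum principle gives $f_{\mathsf x}(p)>0$.

If $Py$ is interior to the chamber, then $Py=y$. It follows that every minimizer, up to sign, has the stated strict positivity. This is impossible in an eigenspace of dimension at least two. The symmetry under $\tau$ follows from simplicity, since exchanging the indices $0$ and $1$ is an isometry of the chamber.

(b) Move the endpoint by the flow of a vector field $X$ that is parallel to the slit, supported near $z_0$, and a constant unit vector close to $z_0$. The pulled-back quadratic forms vary smoothly, and so do simple eigenvalues. By the eigenvalue equation, $\dot\lambda_v$ is the integral of the divergence of
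$$\omega\big((|\nabla v|^2-\lambda_v j|v|^2)X-2\,\partial_Xv\cdot\nabla v\big).$$
By (8), this field has no flux through $T$. Insert $v=v(0)+w_1\partial_1v+w_2\partial_2v+O(|w|^2)$ on a small circle about $z_0$. Each of the two tips contributes $\frac\pi2\omega(z_0)(|\partial_2v|^2-|\partial_1v|^2)$, and the contributions agree by (a). The same computation applies to $u$, for which $\partial_2u=0$.

(c) Identify the surfaces by the diffeomorphisms in (b). Compactly supported test maps give upper semicontinuity of the eigenvalues. Inequality (7) and Rellich's theorem give lower semicontinuity and compactness of the eigenfunctions. Simplicity and elliptic estimates on $\Sigma$ complete the proof. ∎

**Comparison on the ends.** Consider $E_i\cap\{r\ge R\}$ with $R>b$. Call one straight side the Dirichlet side, and let $\theta$ be the angle measured from it. By (1), the function $B=(1+r)\sin\theta$ satisfies
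$$jL_NB\le-(r^{-2}+r/2)\sin\theta\le-\tfrac14jB, \tag{10}$$
and it has zero normal derivative on the other side. Hence $\int|\nabla f|^2\omega\ge\frac14\int f^2j\omega$ for all $f$ vanishing on the arc $\{r=R\}$ and on the Dirichlet side. For $\lambda<1/4$, the maximum principle therefore holds for $L_N+\lambda$ with these mixed boundary conditions.

## 4. The optimal slit

In this section $N=\infty$.

**Proposition 4.** *For large $m$, the set $\mathcal M$ of maximum points of $\min(\lambda_u,\lambda_v)$ on $\{0<a<b\}$ is a nonempty compact subset of $\{0<a<b<1/4\}$. At every point of $\mathcal M$:*

1. *$\lambda_u\le C/m^2$;*
2. *at every tip, $\partial_1u\ne0$ and $|\partial_2v|>|\partial_1v|$;*
3. *$(z,u,v)$ is injective on $\Pi$, and $u_2>0$ on $E_1\cap\{r\ge2b\}$.*

The optimal slit will be very short. The next lemma controls solutions near it.

**Lemma 5.** *Fix $q_0>0$. Consider a sequence of annuli $\{\delta\le|q|\le q_0\}\subset\mathbb C$ with $\delta\to0$, and on them solutions of $\Delta F=WF$ with $\|W\|_\infty\to0$. Suppose that $\partial_\nu F=0$ on $|q|=\delta$ and $|F|\le C$ on $|q|=q_0$. Then $F$ is uniformly bounded, and*
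$$F(q)=H(q)+H(\delta^2/\bar q)-H(0)$$
*with $H$ bounded in $C^{1,1/2}(\{|q|\le q_0/2\})$. If $F$ is odd, so is $H$. If $F\to F_*$ away from $0$, then $H\to F_*$ in $C^1$ on this disc.*

*Proof.* Let $K$ be the Newtonian potential of $WF$, extended by zero outside the annulus. Then $\|K\|_{C^{1,1/2}}\le C\|W\|_\infty\|F\|_\infty$ on $\{|q|\le q_0\}$. The function
$$F(q)-K(q)-K(\delta^2/\bar q)+K(0)$$
is harmonic and has zero normal derivative on $|q|=\delta$. The maximum principle gives $\|F\|_\infty\le C+o(1)\|F\|_\infty$, so $F$ is bounded.

The harmonic function has an expansion $c_0+\operatorname{Re}\sum_{l\ge1}c_l\big(q^l+(\delta^2/\bar q)^l\big)$ with $|c_l|\le Cq_0^{-l}$. Take $H=K+c_0+\operatorname{Re}\sum c_lq^l$. The remaining assertions follow from this formula and the Arzelà–Ascoli theorem. ∎

*Proof of Proposition 4.*

*Step 1: the limiting rectangle.* Let $\Pi_0$ be the double cover of the quadrant branched at $e^{i\pi/6}$. The form $dz/\sqrt{z^4-z^2+1}$ is holomorphic and nowhere zero on $\Pi_0$. It is real along the real axis and imaginary along the imaginary axis.

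A multiple $\xi=\xi_1+i\xi_2$ of its primitive therefore maps $\Pi_0$ conformally onto a rectangle $[-1,1]\times[-h,h]$, with the two corners corresponding to the ends removed. The branch point is $\xi=0$, and $\tau$ is $\xi\mapsto-\xi$. After reflections, $R_0,R_1,S_0,S_1$ are the left, right, bottom and top sides.

On the unit circle, $z^4-z^2+1=z^2(2\cos2\theta-1)$. It follows that
$$\{\xi_1=0\}\text{ is the preimage of the arc }\{e^{i\theta}:\pi/6\le\theta\le\pi/2\}. \tag{11}$$
In the coordinate $q$ given by $z=e^{i\pi/6}(1+q^2)$, this curve is tangent to the line $\arg q=\pi/4$. So both partial derivatives of $\xi_1$ at $q=0$ are nonzero.

*Step 2: location of the maxima.* Let $\operatorname{cap}(a,b)$ be the infimum of $\int_\Pi|\nabla f|^2\omega$ over functions with $f=-1$ on $R_0$ and $f=1$ on $R_1$. Put $c_*=\int_{\Pi_0}|\nabla\xi_1|^2$. We claim that $\operatorname{cap}<c_*$, and that along any sequence
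$$\operatorname{cap}(a,b)\to c_*\iff b\to0\text{ and }a/b\to1. \tag{12}$$

The test function $\xi_1(z/b)$ gives $\operatorname{cap}\le\int_{\Pi_0}|\nabla\xi_1|^2e^{-b^2r^2/2}$. This proves the strict inequality and shows that $b\to0$ is necessary. If $a/b\le s<1$, then $\operatorname{cap}$ is at most the unweighted capacity of $\Pi(s,1)$. That is less than $c_*$, because by Step 1 $\xi_1$ does not satisfy the Neumann condition on the slit. The converse implication follows by rescaling and lower semicontinuity, since points have zero capacity.

We have $\int_\Pi\omega=\pi$, so the test maps $(1,\varepsilon f)$ give
$$\lambda_u\le\varepsilon^2\operatorname{cap}(a,b)/\pi. \tag{13}$$
This proves assertion 1.

From now on normalize $\int_\Pi|u|^2\omega=\pi$. Fix $(a,b)$ and let $m\to\infty$. Then $u_1\to1$ locally in $W^{1,2}$. The odd functions $u_2/\varepsilon$ are locally bounded in $W^{1,2}$, and their weak limits are admissible for $\operatorname{cap}(a,b)$. Hence $\lambda_u/\varepsilon^2\to\operatorname{cap}(a,b)/\pi$. Since $\lambda_v>0$ does not depend on $m$, we obtain
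$$\varepsilon^{-2}\sup\min(\lambda_u,\lambda_v)\to c_*/\pi .$$

By (12) and (13), for large $m$ all nearly maximal points satisfy $b\le1/5$ and $a\ge b/2$. In this region $\lambda_v\to0$ uniformly as $b-a\to0$. To see this, test with a constant vector orthogonal to $e_{\mathsf s_0}$ and $e_{\mathsf s_1}$, multiplied by a logarithmic cutoff vanishing on the slit. So $\mathcal M$ is nonempty and compact. Along any sequence $m\to\infty$ with $(a,b)\in\mathcal M$,
$$b\to0,\qquad a/b\to1,\qquad\lambda_u/\varepsilon^2\to c_*/\pi. \tag{14}$$

It suffices to prove assertions 2 and 3 along a subsequence of any such sequence. We rescale by $1/b$, so that $\Pi$ converges to $\Pi_0$ away from $\xi=0$. Near $T$ we use the coordinate $q$ defined by
$$z/b=e^{i\pi/6}\Big(\frac{a+b}{2b}+q^2+\frac{\delta^4}{q^2}\Big),\qquad 4\delta^2=1-\frac ab,\qquad\delta\le|q|\le q_0,$$
with $q_0$ small and fixed. Then $T=\{|q|=\delta\}$, $\tau q=-q$, and the tips are $\pm\delta$ and $\pm i\delta$.

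If $L_\infty f=-\lambda f$, then $F=e^{-r^2/4}f$ satisfies
$$\Delta_zF=(r^2/4-1-\lambda)F. \tag{15}$$
For bounded $\lambda$, the potential in the coordinate $q$ is $O(b^2)$. The factor $e^{-r^2/4}$ preserves the Neumann condition on the radial slit. Thus Lemma 5 applies to suitably normalized components of $(u,v)$ orthogonal to $e_{\mathsf t}$.

*Step 3: the limit of $u$.* The gradients of $u/\varepsilon$ are bounded in the weighted $L^2$ norm, $u_2$ is odd, and $u_1=u_2/\varepsilon$ on $R_1$. The Poincaré inequality and elliptic estimates on $\Sigma$ give subsequential smooth convergence of $u_1$ and $u_2/\varepsilon$ on compact subsets of $\Pi_0\setminus\{\xi=0\}$.

The limit of $u_1$ is a constant $\ell$. The limit of $u_2/\varepsilon$ is harmonic with finite energy. It equals $\pm\ell$ on the vertical sides and has zero normal derivative on the horizontal sides. So it is $\ell\xi_1$.

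To find $\ell$, test the equation with $(1,\varepsilon\xi_1(z/b))$:
$$\int_\Pi\nabla(u_2/\varepsilon)\cdot\nabla\big(\xi_1(z/b)\big)\,\omega=\frac{\lambda_u}{\varepsilon^2}\int_\Pi(u_1+\varepsilon u_2\xi_1)\,\omega .$$
The left side tends to $\ell c_*$. In the unscaled variable, $u_1$ converges locally to the same constant on both ends, and (7) prevents concentration at $r=0$ or $r=\infty$. By our normalization, $\int_\Pi|u_1-1|^2\omega\to0$. By (14), the right side therefore tends to $c_*$. Hence
$$u_2/\varepsilon\to\xi_1 .$$

By (11), $u_2>0$ on $E_1\cap\{r=2b\}$ for large $m$. Also $u_2>0$ on $R_1$, and $\partial_\nu u_2=0$ on $S_0$. Comparison on the end gives $u_2>0$ on $E_1\cap\{r\ge2b\}$.

Apply Lemma 5 to $F=e^{-r^2/4}u_2/\varepsilon$. On $T$ we have $F=2H$, and $H\to\xi_1$ in $C^1$. Both partial derivatives of $\xi_1$ at $q=0$ are nonzero, and $dz/dq=0$ at the tips. So $\partial_1u_2\ne0$ at every tip.

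By (9), $\nabla\lambda_u\ne0$, where the gradient is taken in $(a,b)$. Since $(a,b)$ maximizes the smaller eigenvalue, this forces $\lambda_v\le\lambda_u$. In particular $\lambda_v\to0$.

*Step 4: the limit of $f_{\mathsf s_0}$.* This function is positive in the interior, vanishes on $R_0\cup S_0$, and has zero normal derivative on $R_1\cup S_1$. Normalize $v$ so that $f_{\mathsf s_0}=1$ at a fixed interior point of $\Pi_0\setminus\{\xi=0\}$. By the interior and boundary Harnack inequalities, a subsequence converges smoothly on compact subsets of $\Pi_0\setminus\{\xi=0\}$. The limit is a positive harmonic function $\mathcal F$ with the same boundary conditions.

Comparison with (10) gives $f_{\mathsf s_0}\le C(1+r)$ for $r\ge2b$. So $\mathcal F$ is bounded near the two removed corners. By the maximum principle it cannot also be bounded near $\xi=0$. By Bôcher's theorem it has a logarithmic pole there.

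The function $\psi=f_{\mathsf s_0}-f_{\mathsf s_1}$ is odd under $\tau$ and satisfies the Neumann condition on $T$. It converges to $\psi_*(\xi)=\mathcal F(\xi)-\mathcal F(-\xi)$.

On $\{\xi_1=0\}$, this limit agrees with $\mathcal F(\xi)-\mathcal F(\bar\xi)$. The latter function is bounded and harmonic on the upper half of the rectangle, since the poles cancel. It vanishes on the left and lower sides, has zero normal derivative on the right side, and is positive on the top. The maximum principle and Hopf's lemma give
$$\psi_*(i\xi_2)>0\quad(0<\xi_2\le h),\qquad\partial_{\xi_2}\psi_*(0)>0 .$$
Thus $(\xi_1,\psi_*)$ vanishes only at $\xi=0$, and its differential there is invertible.

*Step 5: injectivity.* Put $\Psi=e^{-r^2/4}(u_2/\varepsilon,\psi)$. By Lemma 5, $\Psi(q)=H(q)+H(\delta^2/\bar q)$, where $H$ is odd and converges in $C^1$ to $(\xi_1,\psi_*)$.

On a small fixed disc, $DH$ is uniformly close to a fixed invertible matrix. So $H$ is injective there, and hence $\Psi=2H$ is injective on $T$. Since $\delta^2/\bar q$ is a positive multiple of $q$, we also get $|\Psi(q)|\ge c|q|$ there.

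On the rest of $\{r\le2b\}$, uniform convergence gives $\Psi\ne0$. On $\{r\ge2b\}$ we have $u_2\ne0$ by Step 3. Off $T$, the only other point with the same projection as $p$ is $\tau p$, and $\Psi(\tau p)=-\Psi(p)\ne\Psi(p)$. This proves assertion 3.

*Step 6: the derivatives of $v$ at the tips.* Let $M=\min_{|q|=q_0}f_{\mathsf t}$. By Harnack's inequality, $f_{\mathsf t}\le CM$ on that circle. The function $f_{\mathsf s_0}+\frac12f_{\mathsf t}$ is a component of $v$ orthogonal to $e_{\mathsf t}$. If $M$ stayed bounded, Lemma 5 would bound this function uniformly on the annulus, contradicting the pole of $\mathcal F$. So $M\to\infty$, and $|v|\le CM$ on $|q|=q_0$.

Apply Lemma 5 to the components of $v/M$ orthogonal to $e_{\mathsf t}$. In the coordinate $q$, the tangential derivative of $v$ at a tip is then at most $CM$.

On the other hand, $e^{-r^2/4}f_{\mathsf t}$ is superharmonic on the annulus by (15). It therefore dominates $cM\log(|q|/\delta)/\log(q_0/\delta)$. So its normal derivative on $T$ is at least $cM/(\delta|\log\delta|)$. Since $q$ and $w$ are both conformal coordinates at a tip, $|\partial_2v|>|\partial_1v|$ for large $m$. ∎

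## 5. Proof of Theorem A

Fix a large $m$, and a compact neighbourhood of $\mathcal M$ in $\{0<a<b<1/4\}$. For finite $N$, let $(a_N,b_N)$ maximize $\min(\lambda_u,\lambda_v)$ on this neighbourhood. By Lemma 3(c), a subsequence converges to a point of $\mathcal M$. In particular, the maxima are interior for large $N$.

By (9), Lemma 3(c) and Proposition 4, both eigenvalues have nonzero gradient at $(a_N,b_N)$. They must therefore be equal there, say to $\lambda_N$. Their gradients must also point in opposite directions, since otherwise both eigenvalues could be increased. Thus
$$\nabla\lambda_u+\kappa_N^2\nabla\lambda_v=0,\qquad\kappa_N\to\kappa_\infty\in(0,\infty). \tag{16}$$

With $u,v$ of unit norm, put $U_N=(u,\kappa_Nv)$. These are $N$-eigenmaps with $\lambda_N\le C/m^2$, and they satisfy (H1). By (8), (9) and (16), the vectors $\partial_1U_N$ and $\partial_2U_N$ are orthogonal and of equal length at every tip. They are nonzero because $\partial_1u\ne0$. This is (H2). It remains to prove (H3).

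**Injectivity.** Let $x\ne x'$ be points of $\Sigma$ with the same projection. Suppose that no reflecting hyperplane of $G$ strictly separates $U(x)$ from $U(x')$. Then a closed chamber containing their midpoint contains both. After applying an element of $G$, we may assume that both lie in $\mathcal C$.

If $gU(p)\in\mathcal C$, then Lemma 3(a) shows that $g$ belongs to $\langle\mathsf x:p\in D_{\mathsf x}\rangle$. This group equals $G_p$ unless $p\in R_i\setminus\{O_i\}$. Hence
$$U^{-1}(\mathcal C)=\Pi\cup\mathsf r_0R_0\cup\mathsf r_1R_1 .$$
The two extra rays lie over the negative real axis, and $U[\mathsf r_i,p]=U(p)$ on them. So in every case
$$U(x)=U(p),\qquad U(x')=U(p'),\qquad\text{with } p\ne p'\in\Pi,\quad z(p)=z(p'). \tag{17}$$
By Proposition 4, $(z,U_\infty)$ is injective.

**Uniform separation.** By convergence on $\{r=1\}$ and comparison on the ends, $u_2>0$ on $E_1\cap\{r\ge1\}$ and $u_2<0$ on $E_0\cap\{r\ge1\}$ for all large $N$.

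Consider the finite family consisting of the reflecting hyperplanes and the $G$-images of $\{u_2=0\}$. By (17), the values of any two sheets over a point of $\{r\ge1\}$ are strictly separated by a hyperplane $e^\perp$ in this family. By Lemma 3(a) and the sign of $u_2$, the sign of $U_N\cdot e$ over $\{r\ge1\}$ is constant along each lifted ray and independent of $N$.

Suppose that uniform separation fails along a sequence of pairs of points. By (H1) and injectivity, $r\to\infty$ along the sequence. After passing to a subsequence, the lifted rays through the points converge to two distinct lifts of one ray $\{\theta=\theta_0\}$. So there are $e$ and a small $\theta_1>0$ such that, for all large $N$, $U_N\cdot e$ is positive on the first lift of $\{r\ge1,\ |\theta-\theta_0|\le\theta_1\}$ and negative on the second.

Put $\nu=\pi/2\theta_1$ and $R=2\nu$. By (1), the function
$$(1+R/r)\cos\big(\nu(\theta-\theta_0)\big)$$
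is $L_N$-subharmonic on this sector for $r\ge R$, because $R/2r\ge2\nu^2/r^2$. On each lift, $|U_N\cdot e|$ is $L_N$-superharmonic and is bounded below on $\{r=R\}$, uniformly in $N$. The maximum principle gives $|U_N\cdot e|\ge c>0$ for $r\ge R$ and $|\theta-\theta_0|\le\theta_1/2$. This is a contradiction, so (H3) holds.

**Conclusion.** For some large $N$, Proposition 1 gives a nonzero minimizer $\mathbb R^{N+2}\to\mathcal A_{24m}(\mathbb R^5)$, homogeneous of degree $0<\alpha<\lambda_N\le C/m^2$. It is not $C^{0,\beta}$ at the origin for any $\beta>\alpha$.

Adding dummy variables preserves minimality, by Fubini's theorem. Enlarging the target preserves it, by orthogonal projection. If $Q=24m+l$ with $0\le l<24$, add $l$ copies of a distant constant. By (F2), the resulting map is minimizing in $B_1$. The finitely many small values of $Q$ are covered by enlarging $C$. ∎

## 6. Proof of Theorem B

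Let $\mathcal H$ be the class of Dirichlet-minimizing maps with at most $Q$ values in $(\mathbb R^n)^k$ such that, almost everywhere and on each sheet, each of the $k$ blocks has symmetric trace-free differential. Stanbury [St, Theorems 1.1 and 1.3] proved that the gradient of a $Q$-valued $C^1$ harmonic function is locally Dirichlet-minimizing, and that its branch set is countably $(n-2)$-rectifiable. So the gradient belongs locally to $\mathcal H$.

The class $\mathcal H$ is closed under locally uniform limits. Indeed, the limit is minimizing and is regular almost everywhere [DS1]. Near a regular point, each sheet is a limit of averages of clusters of sheets. These averages are harmonic and satisfy the linear constraints.

**Lemma 6.** *A nonzero member of $\mathcal H$ that is homogeneous of degree $\alpha>0$ has $\alpha\ge c(n)/Q$.*

*Proof.* Assume $\alpha\le1$. Constants depend only on $n$. Let $w$ be a nonzero block, normalized by $\int_{B_1}|Dw|^2=1$. Let $\chi$ be a radial, nonincreasing cutoff that equals $1$ on $B_2$ and is supported in $B_3$. For a $C^1$ field $\Phi$ on the target, the outer variation formula and homogeneity give
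$$\int\chi\sum_iD\Phi(w_i):Dw_iDw_i^{T}=-\alpha\int\frac{\chi'}{|x|}\sum_i\Phi(w_i)\cdot w_i. \tag{18}$$
Taking $\Phi(y)=y$ and using homogeneity gives $\alpha\int_{B_3}|w|^2\le C$.

For a symmetric trace-free matrix $A$, the principal $2\times2$ minors sum to $-\frac12|A|^2$. Fix $0\le\phi\in C_c^\infty(B_1)$ with $\phi=1$ on $B_{1/2}$. After relabelling coordinates, the $\mathbb R^2$-valued sheets $F_i=(w_i^1,w_i^2)$ satisfy
$$\Big|\int\phi\sum_i\det\frac{\partial F_i}{\partial(x_1,x_2)}\Big|\ge c. \tag{19}$$

*The fibres of $F$ are large.* The minors of $DF_i$ are at most quadratic. So, by (F1) and (F3), the graph of $F$ is a locally integral current without boundary. For a.e. $y\in\mathbb R^2$, its slice $Z_y$ is a locally integral $(n-2)$-cycle in $\mathbb R^n$ [F, §4.3]. Let $\theta(y)$ be the mass of $Z_y$ in $B_2$. The coarea formula gives, as measures on $\mathbb R^2$,
$$\theta(y)\,dy\le\int_{B_2}\sum_i\sqrt{\det(DF_iDF_i^T)}\;\delta_{F_i(x)}\,dx. \tag{20}$$
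In particular $\int\theta\le C$.

Put $\Omega=\phi\,dx_3\wedge\dots\wedge dx_n$. Then (19) says that $|\int Z_y(\Omega)\,dy|\ge c$. Slice $Z_y$ by a sphere of suitable radius in $(1,2)$ and fill the slice within that sphere. This gives a compactly supported integral cycle of mass at most $C\theta(y)$, which agrees with $Z_y$ in $B_1$. The isoperimetric inequality [F, 4.2.10] and Stokes' theorem give
$$|Z_y(\Omega)|\le C\theta(y)^{1+1/(n-2)} .$$
So $\int\theta^{1+1/(n-2)}\ge c$. Since $\int\theta\le C$, Hölder's inequality gives
$$\int_{\mathbb R^2}\theta^2\ge c. \tag{21}$$

*An upper bound.* Define a compactly supported, positive semidefinite matrix measure on $\mathbb R^2$ by
$$\mathsf T=\int\chi\sum_iDF_iDF_i^T\,\delta_{F_i(x)}\,dx .$$
By (18) and the Cauchy–Schwarz inequality, its divergence has total mass at most
$$C\alpha\int_{B_3}\sum_i|F_i|\le C\sqrt{\alpha Q}.$$

Serre's inequality [Se] states that $\int_{\mathbb R^2}\det A\le C(\int|\operatorname{div}A|)^2$ for every smooth, compactly supported field $A$ of positive semidefinite symmetric $2\times2$ matrices. Apply it to a mollification $\mathsf T*\eta$. The function $\sqrt{\det}$ is concave and 1-homogeneous on such matrices, so (20) gives $\sqrt{\det(\mathsf T*\eta)}\ge\theta*\eta$. Letting $\eta$ tend to a Dirac mass yields $\int\theta^2\le C\alpha Q$. Together with (21), this proves the lemma. ∎

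Let $\alpha_*=c(n)/Q\le1$ be the bound in Lemma 6, and let $\beta=\alpha_*/2$. Near any point, a member of $\mathcal H$ splits into clusters, each of whose values coincide at that point. The tangent maps of the nonconstant clusters belong to $\mathcal H$, so their frequencies are at least $\alpha_*$. Frequency monotonicity [DS1, §§3.4–3.5] gives, at each fixed point $x$,
$$\int_{B_s(x)}|Dw|^2=O(s^{n-2+2\alpha_*})\qquad(s\to0). \tag{22}$$

To make this decay uniform, we claim that there is $s_0>0$ such that every $w\in\mathcal H$ on $B_1$ satisfies
$$\int_{B_s}|Dw|^2\le s^{n-2+2\beta}\int_{B_1}|Dw|^2\qquad\text{for some }s\in[s_0,1/2]. \tag{23}$$

Otherwise there are maps $w_l\in\mathcal H$ of unit energy that violate (23) for all $s\in[1/l,1/2]$. By Almgren's estimate they are equicontinuous on $B_{3/4}$. Pass to a subsequence, split them into clusters whose mutual distances diverge, and translate each cluster. The clusters then converge uniformly to members of $\mathcal H$, with convergence of the energies on smaller balls [DS1, §3.5]. The total limiting energy in $B_s$ is at least $s^{n-2+2\beta}$ for every $s\le1/2$. This contradicts (22).

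Iterating (23) at every centre and applying Morrey's lemma shows that all members of $\mathcal H$ are locally $C^{0,\beta}$. This proves Theorem B. ∎
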